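\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Leapfrogging for coupled KdV equations]{Leapfrogging and break-up of solitons for weakly coupled KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we describe for all positive times the leapfrogging of two solitons in a Hamiltonian system of Korteweg-de Vries equations with a coupling of size $\eps$, such as the Gear-Grimshaw model for internal waves. We prove that radiation amplifies the oscillation according to an explicit averaged law. The solitons overtake each other $(n_*+o(1))\eps^{-1/2}$ times, where $n_*$ is explicit, and then never again. This gives a nonlinear, global-in-time counterpart to the linear instability found by Wright-Scheel (2007). Our main tool is an asymptotic formula for the energy flux behind the pair.
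\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem for two weakly coupled Korteweg-de Vries (KdV) equations:
\begin{equation}\label{sys}
\begin{cases}
\dt u_j+\dx\big(\beta_j\dx^2u_j-\kappa_ju_j+\alpha_ju_j^2\big)
=\eps\,\dx\big(-b\,\dx^2u_{3-j}+\partial_jG(u)\big),\quad j=1,2,\\
u|_{t=0}=u^0,
\end{cases}
\end{equation}
where $u=(u_1,u_2):[0,\infty)\times\R\to\R^2$ and $0<\eps\ll1$. The constants $\alpha_j,\beta_j,\kappa_j>0$ and $b\in\R$ are fixed, and $G$ is a real polynomial with only quadratic and cubic terms. The flow conserves the mass $P(u)=\frac12\int|u|^2dx$ and the energy $H=H_0+\eps K$, where
\[
H_0(u)=\sum_{j}\int\Big(\frac{\beta_j}2(\dx u_j)^2+\frac{\kappa_j}2u_j^2-\frac{\alpha_j}3u_j^3\Big)dx,
\qquad
K(u)=\int\big(b\,\dx u_1\dx u_2+G(u)\big)dx.
\]
The model of Gear-Grimshaw \cite{GG} for long internal waves on neighbouring pycnoclines takes the form \eqref{sys} after rescaling one unknown and passing to a moving frame. When $\eps=0$, the $j$th equation has the solitons $Q_j(c,x-ct)$, where
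\[
Q_j(c,y)=\frac{3(\kappa_j+c)}{2\alpha_j}\sech^2\Big(\frac y2\sqrt{\frac{\kappa_j+c}{\beta_j}}\Big).
\]
We write $q_j=Q_j(0,\cdot)$.

Two solitons of nearly equal speed, one in each component, can \emph{leapfrog}: the rear one draws mass from the front one and overtakes it, and the roles are then exchanged. This was found numerically by Liu-Kubota-Ko \cite{LKK} for two coupled intermediate long wave equations (see also \cite{LPK}) and by Gear-Grimshaw \cite{GG} for coupled KdV equations. It was observed in the laboratory by Weidman-Johnson \cite{WJ}. Malomed \cite{Mal} formally reduced the motion to that of a pendulum and computed the emitted radiation by perturbation theory; see also \cite{KM}. In the long-time simulations of a two-pycnocline model by Nitsche et al.\ \cite{NWGGF}, both waves shed tails, the amplitude and the period of the oscillation grow, and the pair finally comes apart.

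Much less has been proved. The Cauchy problem for the Gear-Grimshaw system goes back to \cite{BPST}, and the stability of solitary waves which are constrained minimisers was studied in \cite{AL}. The closest result to ours is due to Wright-Scheel \cite{WS}. For weakly coupled KdV equations, they constructed solitary waves which are not minimisers, proved that these are linearly unstable, and linked leapfrogging to an oscillatory instability. As far as we know, there is no rigorous description of the nonlinear motion. Our goal is to provide one, including the number of overtakings and the break-up of the pair.

The statement involves the interaction potential
\[
V(z)=K(q_1,0)+K(0,q_2)-K\big(q_1(\cdot-z),q_2\big).
\]
This function is even, and it decays exponentially together with its derivatives. Setting $V(\infty)=0$, we assume that $V$ has a well at the origin:
\begin{equation}\label{well}
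\text{for some $z_*\in(0,\infty]$,}\quad V'>0\text{ on }(0,z_*)\quad\text{and}\quad V\le V_*:=V(z_*)\text{ on }\R.
\end{equation}
The standard couplings satisfy \eqref{well}; see Remark \ref{R:ex}. Define
\[
m_j=\frac{9\sqrt{\beta_j\kappa_j}}{2\alpha_j^2},\qquad m=\frac{m_1m_2}{m_1+m_2},\qquad
\gamma=\frac29\Big(\frac{\alpha_1^2}{\kappa_1^2}+\frac{\alpha_2^2}{\kappa_2^2}\Big).
\]
The pendulum in question is
\begin{equation}\label{pend}
z'=w,\qquad mw'=-V'(z),\qquad\text{with energy}\quad E=\tfrac m2w^2+V(z).
\end{equation}
For $V(0)<E<V_*$, let $z_E\in(0,z_*)$ solve $V(z_E)=E$, and put
\[
T(E)=\int_{-z_E}^{z_E}\frac{dz}{\sqrt{2(E-V(z))/m}},\qquad
J(E)=\int_{-z_E}^{z_E}\frac{V'(z)^2\,dz}{\sqrt{2(E-V(z))/m}}.
\]
Thus $T(E)$ is the half period. Given $E_0\in(V(0),V_*)$, set
\[
\tau(E)=\frac1\gamma\int_{E_0}^E\frac{T(e)}{J(e)}\,de,\qquad
n(E)=\frac1\gamma\int_{E_0}^E\frac{de}{J(e)}.
\]
Both $\tau_*=\tau(V_*)$ and $n_*=n(V_*)$ are finite. Indeed, $J$ is bounded below on $[E_0,V_*)$, and $\int_{E_0}^{V_*}T\le\int_{-z_*}^{z_*}\sqrt{2m(V_*-V)}\,dz<\infty$. Let $\overline E$ be the inverse function of $\tau$ on $[0,\tau_*]$, extended by $\overline E=V_*$ on $[\tau_*,\infty)$. We can now state our main result.

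\begin{theorem}\label{T:main}
Assume \eqref{well}. Fix $a_0>0$, $v_1,v_2\in\R$ and $0<|z_0|<z_*$ such that
\[
E_0:=\tfrac m2(v_1-v_2)^2+V(z_0)<V_*.
\]
Let $u^0=u^0_\eps$ satisfy $u^0,e^{a_0x}u^0\in H^\infty(\R)$ and, as $\eps\to0$,
\[
\big\|u^0-\big(Q_1(\sqrt\eps v_1,\cdot-z_0),Q_2(\sqrt\eps v_2,\cdot)\big)\big\|_{H^1}=o(\sqrt\eps),
\qquad\|e^{a_0x}u^0\|_{L^2}=O(1).
\]
Then, for small $\eps$, the solution of \eqref{sys} is global, and there are $C^1$ functions $c_j,x_j$ such that
\[
\sup_{t\ge0}\Big(|c_j(t)|+\big\|u_j(t)-Q_j(c_j(t),\cdot-x_j(t))\big\|_{H^1}\Big)\les\sqrt\eps,\qquad j=1,2.
\]
Set $z=x_1-x_2$, $w=(c_1-c_2)/\sqrt\eps$ and $E(t)=\frac m2w(t)^2+V(z(t))$. The following hold as $\eps\to0$.

\smallskip\noindent\textup{(i)} For each $S>0$, uniformly in $t_0\ge0$ and $0\le s\le S$, the point $(z,w)(t_0+s/\sqrt\eps)$ is within $o(1)$ of the solution of \eqref{pend} with the same value at $s=0$.

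\smallskip\noindent\textup{(ii)} We have $\sup_{t\ge0}|E(t)-\overline E(\eps t)|\to0$.

\smallskip\noindent\textup{(iii)} The zeros of $z$ are simple, and their number $N(t)$ in $[0,t]$ satisfies
\[
\sup_{t\ge0}\big|\sqrt\eps\,N(t)-n(\overline E(\eps t))\big|\to0.
\]
In particular, the total number of overtakings is finite and equals $(n_*+o(1))\eps^{-1/2}$.

\smallskip\noindent\textup{(iv)} If $Z<z_*$ is fixed and $\eps$ is small enough, then $|z(t)|>Z$ for all sufficiently large $t$.
\end{theorem}

Theorem \ref{T:main} shows that leapfrogging persists for a time $\tau_*/\eps$ to leading order, and that the pendulum \emph{gains} energy as the solitons radiate. In particular, none of these solutions is periodic in time modulo translations. When the well is bounded by a barrier, we can say more about the final state.

\begin{corollary}\label{C:bar}
Suppose in addition that $z_*<\infty$ and $V'<0$ on $(z_*,\infty)$. Given $\delta>0$, for small $\eps$ one of the following holds:
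\[
\limsup_{t\to\infty}\big||z(t)|-z_*\big|\le\delta
\qquad\text{or}\qquad
\limsup_{t\to\infty}\bigg|\frac{|z(t)|}{t\sqrt\eps}-\sqrt{\frac{2V_*}m}\bigg|\le\delta.
\]
\end{corollary}

Let us outline the proof. The pendulum energy enters $H$ with a negative sign, so $\eps(E(t)-E_0)$ is, to leading order, the energy of the remainder. The remainder reaches size $\sqrt\eps$, which is also the size of $c_j$. Hence the energy method alone does not determine the motion. Rigorous effective dynamics for perturbed KdV-type solitons, as in \cite{Hol,HPZ}, are typically obtained up to a logarithmic multiple of the slow time scale. Here we must follow $\eps^{-1/2}$ oscillations and then an infinite time interval.

We do not compute the slow drift of $E$ from higher order modulation equations. Instead, we measure the energy flux through a point behind the pair. An integration by parts in time, combined with the semigroup estimate of Pego-Weinstein \cite{PW}, shows that the remainder is almost stationary near the solitons. This determines the flux, which equals $\gamma\eps^2V'(z)^2$ to leading order; see Proposition \ref{P:rad}. It is carried by the shelf known from formal soliton perturbation theory \cite{KN}.

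To reach infinite time, we use weighted monotonicity formulas of the type introduced by Kato \cite{Kato} and Martel-Merle \cite{MM}; see also \cite{MMT}. They show that the radiated energy does not come back, and that $E$ cannot rise appreciably above $V_*$. The total supply of radiation is therefore of order $\eps$, while every overtaking uses an amount of order $\eps^{3/2}$.

\begin{remark}\label{R:ex}
Suppose that $b=0$ and $G=g_0u_1u_2+g_1u_1^2u_2+g_2u_1u_2^2$ with $g_i\ge0$ not all zero. Then $-V$ is a positive combination of convolutions of positive even functions which decrease strictly on $(0,\infty)$. So \eqref{well} holds with $z_*=\infty$.

For the dispersive coupling $G=0$, $b>0$, we have $V=b(q_1*q_2)''$, and the hypotheses of Corollary \ref{C:bar} hold. Indeed, $q_2'''+\delta q_2'$ is $\sech^2$ times a cubic polynomial in $\tanh$, and convolution with $\sech^2$ does not increase the number of sign changes \cite{Kar}. Thus the odd function $V'+\delta(q_1*q_2)'$ changes sign at most once on $(0,\infty)$, for each $\delta\in\R$. Since $V(0)<0$, $\int V=0$ and $V(\infty)=0$, the function $V'$ does change sign there, from positive to negative. Any further positive zero of the analytic function $V'$ would produce more sign changes for a suitable small $\delta$, because $(q_1*q_2)'<0$ on $(0,\infty)$.
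\end{remark}

\begin{remark}
When $z_*=\infty$, part (iv) shows that $\liminf_{t\to\infty}|z(t)|$ tends to infinity as $\eps\to0$. We do not prove that $|z(t)|\to\infty$ for fixed $\eps$. We also do not treat the nonlocal system of \cite{LKK}.
\end{remark}

The paper is organised as follows. In Section \ref{S:2}, we set up the modulation and prove local smoothing estimates. In Section \ref{S:3}, we deduce Theorem \ref{T:main} from two propositions and establish the radiation law. Section \ref{S:4} deals with widely separated solitons.

\section{Modulation and local smoothing estimates}\label{S:2}

\subsection{Notation and preliminary estimates}

Throughout, $\eps$ is small. Implicit constants are independent of $\eps$ and $t$, and $o(\cdot)$ refers to $\eps\to0$, uniformly in $t$. We write $\ip\cdot\cdot$ for the $L^2$ pairing, and a prime on $Q_j$ for $\dy$. Set
\[
B=\begin{pmatrix}\beta_1&\eps b\\\eps b&\beta_2\end{pmatrix},\qquad
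W(u)=\sum_j\Big(\frac{\kappa_j}2u_j^2-\frac{\alpha_j}3u_j^3\Big)+\eps G(u),\qquad
\psi=-Bu_{xx}+\nabla W(u).
\]
Then \eqref{sys} reads $\dt u=\dx\psi$. The densities $h=\frac12Bu_x\cdot u_x+W(u)$ and $p=\frac12|u|^2$ satisfy
\begin{equation}\label{laws}
\dt h=\dx\big(\tfrac12|\psi|^2+Bu_x\cdot\psi_x\big),\qquad
\dt p=\dx\big(u\cdot\psi+\tfrac12Bu_x\cdot u_x-W(u)\big).
\end{equation}
With $P_j(c)=\frac12\int Q_j(c,y)^2dy$ and $I_j(c)=\int Q_j(c,y)dy$, a direct computation gives
\begin{equation}\label{const}
P_j'(0)=m_j,\qquad\frac{I_j'(0)}{m_j}=\frac{2\alpha_j}{3\kappa_j},\qquad
\gamma=\frac12\sum_j\Big(\frac{I_j'(0)}{m_j}\Big)^2.
\end{equation}

We fix a small $\nu>0$, depending only on the coefficients of \eqref{sys}. In particular, $Q_j$ and its derivatives are $O(e^{-4\nu|y|})$ for small $c$. We then put
\[
a=\min(a_0,\nu/24),\qquad\lambda=(\log\eps)^2,\qquad\ell=3\nu^{-1}|\log\eps|,
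\]
and define $\|f\|_{H^k_a}=\|e^{ay}f\|_{H^k}$, $L^2_a=H^0_a$, and $\|f\|_\loc=\|\sech(\nu y)f\|_{L^2}$. Moser's inequality on unit intervals gives, for integers $k\ge0$,
\begin{equation}\label{moser}
\|fg\|_{H^k_a}\les\|f\|_{L^\infty}\|g\|_{H^k_a}+\|g\|_{L^\infty}\|f\|_{H^k_a}.
\end{equation}

\begin{lemma}\label{L:lwp}
The problem \eqref{sys} has a unique maximal solution which is smooth in time with values in $H^k\cap H^k_a$ for every $k$. This solution is global if it is bounded in $H^1$.
\end{lemma}

\begin{proof}
The matrices $B$ and $\nabla^2W(u)$ are symmetric, and the latter is affine in $u$. The energy method therefore gives a local $H^\infty$ solution with
$\frac d{dt}\|u\|_{H^k}\les_k\|u_x\|_{L^\infty}\|u\|_{H^k}$ for $k\ge2$. The weighted norms persist as in \cite{Kato}: one repeats the energy estimate with the bounded increasing weights $e^{2ax}/(1+\delta e^{2ax})$ and lets $\delta\to0$.

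Suppose that $\|u\|_{H^1}\les1$. We use the short-time Strichartz argument of Koch-Tzvetkov \cite{KT}. Let $u_M$ be the Littlewood-Paley piece of $u$ at frequency $M\ge2$. Diagonalise $B$ and recall from \cite{KPV} that $\||D|^{1/4}e^{-t\dx^3}f\|_{L^4_tL^\infty_x}\les\|f\|_{L^2}$. Since $\dx\nabla W(u)$ is bounded in $L^2$, on each time interval of length at most $M^{-1}$ we get
\[
\|u_M\|_{L^4_tL^\infty_x}\les M^{-5/4}\qquad\text{and}\qquad\|\dx u_M\|_{L^1_tL^\infty_x}\les M^{-1}.
\]
Let $0\le t-t_0\le1$ and $Y(t)=2+\sup_{[t_0,t]}\|u\|_{H^2}$. We sum this bound over $M\le Y(t)^2$ and use Bernstein's inequality for the other frequencies. This gives $\int_{t_0}^t\|u_x\|_{L^\infty}\le C+C(t-t_0)\log Y(t)$. Hence $Y(t)\le CY(t_0)Y(t)^{C(t-t_0)}$, which bounds $Y$ on time steps of a fixed length.
\end{proof}

Let $L_j=-\beta_j\dy^2+\kappa_j-2\alpha_jq_j$, $A_j=\dy L_j$ and $\partial_cq_j=\partial_cQ_j(0,\cdot)$. We recall two facts about the KdV soliton.

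\begin{lemma}\label{L:lin}
\textup{(i) (\cite{Wei})} If $|c|$ is small and $f\in H^1$ is orthogonal to $Q_j(c,\cdot)$ and $Q_j'(c,\cdot)$, then $\ip{L_jf}f\gtrsim\|f\|_{H^1}^2$.

\noindent\textup{(ii) (\cite{PW}; see also \cite[Section 2]{MT})} The operator $A_j$ generates a $C_0$-semigroup on $L^2_a$, and its generalised kernel is spanned by $q_j'$ and $\partial_cq_j$. Let $1-\Pi_j$ be the spectral projection onto this kernel. There is $\mu>0$ such that
\begin{equation}\label{PW}
\|e^{tA_j}\Pi_jf\|_{L^2_a}\les e^{-\mu t}\|f\|_{L^2_a},\qquad t\ge0.
\end{equation}
\end{lemma}

For large $R>0$, the operator $R-A_j$ is an isomorphism from $L^2_a$ onto $H^{-3}_a$ which commutes with $e^{tA_j}\Pi_j$. So \eqref{PW} also holds in $H^{-3}_a$. The matrix of pairings between $(q_j',\partial_cq_j)$ and $(q_j',q_j)$ is diagonal and invertible. Hence, for small $c$ and $k\in\{-3,0\}$,
\begin{equation}\label{rec}
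\|f\|_{H^k_a}\les\|\Pi_jf\|_{H^k_a}+|\ip f{Q_j(c,\cdot)}|+|\ip f{Q_j'(c,\cdot)}|.
\end{equation}

\subsection{Modulation}

As long as each $u_j$ is close in $H^1$ to a translate of $q_j$, the implicit function theorem gives $C^1$ functions $c_j,x_j$ such that
\begin{equation}\label{dec}
u_j(t,y+x_j(t))=Q_j(c_j(t),y)+r_j(t,y),\qquad\ip{r_j}{Q_j}=\ip{r_j}{Q_j'}=0.
\end{equation}
From now on, $Q_j$ stands for $Q_j(c_j(t),\cdot)$. At $t=0$, we have $c_j=\sqrt\eps v_j+o(\sqrt\eps)$, $z=z_0+o(1)$ and $\|r\|_{H^1}=o(\sqrt\eps)$. In the original frame, we write $u=\bQ+\tilde r$, where $\bQ_j=Q_j(c_j,x-x_j)$ and $\tilde r_j=r_j(t,x-x_j)$.

Fix a small $\delta_0>0$. Let $[0,t^*)$ be the maximal interval on which \eqref{dec} holds with $|c|+\|r\|_{H^1}<\delta_0$ and $E<V_*+1$.

\begin{lemma}\label{L:en}
On $[0,t^*)$, we have $|c|+\|r\|_{H^1}\les\sqrt\eps$ and
\begin{align}
m_1c_1+m_2c_2&=P(u^0)-P_1(0)-P_2(0)+O(\eps),\label{mass}\\
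\tfrac12\textstyle\sum_j\ip{L_jr_j}{r_j}&=\eps(E-E_0)+o(\eps).\label{energy}
\end{align}
If $t^*<\infty$, then $E(t)\to V_*+1$ as $t\uparrow t^*$.
\end{lemma}

\begin{proof}
Let $\eta=|c|+\|r\|_{H^1}$. The $j$th component of $H_0'(\bQ)$ is $-c_j\bQ_j$. Using this and the orthogonality in \eqref{dec}, we find
\begin{align*}
P(u)&=P_1(0)+P_2(0)+m_1c_1+m_2c_2+O(\eta^2),\\
H(u)&=H(q_1,0)+H(0,q_2)-\tfrac12\textstyle\sum_jm_jc_j^2-\eps V(z)+\tfrac12\sum_j\ip{L_jr_j}{r_j}+O(\eps\eta+\eta^3).
\end{align*}
Both quantities are conserved, and $|c_1-c_2|\les\sqrt\eps$ because $E<V_*+1$. The first identity gives $|c|\les\sqrt\eps+\eta^2$. The second one and Lemma \ref{L:lin}(i) then give $\eta^2\les\eps+\eta^3$. So $\eta\les\sqrt\eps$, and \eqref{mass} follows. For \eqref{energy}, we use
\[
\textstyle\sum_jm_jc_j^2=\eps mw^2+(m_1c_1+m_2c_2)^2/(m_1+m_2),
\]
where the last term is constant up to $O(\eps^{3/2})$. The final claim follows from Lemma \ref{L:lwp}.
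\end{proof}

Let $K_j'$ be the variational derivative of $K$ with respect to $u_j$. We denote by $F_j(z)$ the function $K_j'(q_1(\cdot-x_1),q_2(\cdot-x_2))$ in the variable $y=x-x_j$. By the definition of $V$,
\[
\ip{F_j(z)}{q_j'}=(-1)^{j+1}V'(z).
\]

\begin{lemma}\label{L:mod}
On $[0,t^*)$, we have
\begin{equation}\label{modeq}
m_j\dot c_j=(-1)^j\eps V'(z)+O\big(\|r\|_\loc^2+\eps^{3/2}\big),\qquad
|\dot x_j-c_j|\les\|r\|_\loc+\eps.
\end{equation}
In particular, $|\dot c_j|\les\eps$ and $|\dot x_j|\les\sqrt\eps$. Moreover,
\begin{equation}\label{req}
\dt r_j=A_jr_j-\dot c_j\partial_cq_j+(\dot x_j-c_j)q_j'+\eps\dy F_j(z)+g_j,
\end{equation}
where $\|g_j\|_{H^{-2}}\les\eps$. If $|z|\le Z$, then for every integer $k\ge0$,
\begin{equation}\label{gw}
\|g_j\|_{H^k_a}\les_{k,Z}\sqrt\eps\,\|r\|_{H^{k+3}_a}+\eps^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{dec} into \eqref{sys}, we obtain \eqref{req} with
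\begin{align*}
g_j={}&\dy\big(\dot x_jr_j-\alpha_jr_j^2-2\alpha_j(Q_j-q_j)r_j\big)+\eps\dy\big(K_j'(u)(\cdot+x_j)-F_j(z)\big)\\
&-\dot c_j(\partial_cQ_j-\partial_cq_j)+(\dot x_j-c_j)(Q_j'-q_j').
\end{align*}
We differentiate the orthogonality conditions in time. Since $Q_j'$ lies in the kernel of $-\beta_j\dy^2+\kappa_j+c_j-2\alpha_jQ_j$, the first condition gives
\[
\dot c_j\big(P_j'(c_j)-\ip{r_j}{\partial_cQ_j}\big)=\alpha_j\ip{r_j^2}{Q_j'}-\eps\ip{K_j'(u)(\cdot+x_j)}{Q_j'}.
\]
The second one gives $(\dot x_j-c_j)(\|Q_j'\|_{L^2}^2+O(\sqrt\eps))=O(\|r\|_\loc+\eps+\sqrt\eps|\dot c_j|)$. This proves \eqref{modeq}. The bounds on $g_j$ now follow from $|c|+\|r\|_{H^1}\les\sqrt\eps$, from \eqref{moser}, and from $\|r\|_\loc\les\|r\|_{L^2_a}$.
\end{proof}

\subsection{Local smoothing estimates}

There are $\delta_1,c_0>0$ such that, for $|u|\le\delta_1$ and $\xi\in\R^2$,
\begin{equation}\label{pos}
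\min\big(W,\ u\cdot\nabla W-W,\ |\nabla W|^2\big)\ge c_0|u|^2,\qquad B\xi\cdot\nabla^2W(u)\xi\ge c_0|\xi|^2.
\end{equation}
By Lemma \ref{L:en}, the set $\Omega(t)=\{x:|u(t,x)|>\delta_1\}$ lies within distance $O(1)$ of $\{x_1,x_2\}$. Let
\[
\chi(x)=(1+e^{\nu x})^{-1},\qquad\omega=-\chi'.
\]
Then $\int\omega=1$, $0<\omega\le\nu e^{-\nu|x|}$ and $|\omega'|\le\nu\omega$.

\begin{lemma}\label{L:flux}
There is $\theta>0$ with the following property. Let $X$ be Lipschitz with $|\dot X|\le\theta$, and evaluate $\chi$ and $\omega$ at $x-X(t)$. Put
\[
d=\min_j|x_j-X|,\qquad\mathcal D=\int\omega\big(|u_{xx}|^2+|u_x|^2+|u|^2\big)dx.
\]
Then, for a.e.\ $t<t^*$,
\[
\frac d{dt}\int\chi h\,dx\ge C^{-1}\mathcal D-Ce^{-\nu d},\qquad
\Big|\frac d{dt}\int\chi p\,dx\Big|\le C\mathcal D.
\]
\end{lemma}

\begin{proof}
The second bound is immediate from \eqref{laws}. For the first, \eqref{laws} gives
\begin{equation}\label{flux}
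\frac d{dt}\int\chi h\,dx=\int\omega\big(\tfrac12|\psi|^2+Bu_x\cdot\psi_x+\dot Xh\big)dx.
\end{equation}
After two integrations by parts, the right-hand side becomes
\[
\int\omega\big(\tfrac32|Bu_{xx}|^2+2Bu_x\cdot\nabla^2W\,u_x+\tfrac12|\nabla W|^2+\dot Xh\big)dx
+\int\omega'Bu_x\cdot(\nabla W+Bu_{xx})\,dx.
\]
By \eqref{pos}, if $\nu$ and $\theta$ are small, this is at least $C^{-1}\mathcal D-C\int_\Omega\omega(|u_x|^2+|u|^2)dx$. On $\Omega$, we have $\omega\les e^{-\nu d}$.
\end{proof}

The next lemma shows that, on average, $r$ is much smaller than $\sqrt\eps$ near the solitons, whatever their distance. We use Mizumachi's splitting into a free wave and a localised part \cite{Miz,MT}.

\begin{lemma}\label{L:loc}
If $I\subset[0,t^*)$ is an interval of length at most $\eps^{-1/2}$, then $\int_I\|r\|_\loc^2dt\les\eps^{5/8}$.
\end{lemma}

\begin{proof}
We drop the index $j$. Let $A_0=\dy(-\beta\dy^2+\kappa)$. The change of variables $\xi\mapsto\beta\xi^3+\kappa\xi$ and Plancherel's theorem give
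\[
\sup_y\|e^{tA_0}\varphi(y)\|_{L^2_t}\les\|\varphi\|_{L^2}.
\]
Let $f$ solve $\dt f=A_0f+\eps\dy F+g$, with $f=r$ at the left endpoint of $I$. Applying the last bound to $(1-\dy^2)^{-1}f$ and using Minkowski's inequality, we get
\begin{equation}\label{free}
\|\sech(\nu y)f\|_{L^2_IH^{-2}}\les\sqrt\eps+\eps|I|\les\sqrt\eps.
\end{equation}

The function $\rho=r-f$ solves the free equation with zero data and a smooth, exponentially localised source. So it belongs to the weighted spaces. By \eqref{req},
\[
\dt\Pi\rho=A\Pi\rho-2\alpha\Pi\dy(qf).
\]
Hence \eqref{PW} in $H_a^{-3}$ and \eqref{free} yield $\|\Pi\rho\|_{L^2_IH^{-3}_a}\les\sqrt\eps$. By \eqref{dec}, the pairings of $\rho$ with $Q$ and $Q'$ are those of $-f$, and \eqref{free} controls them. So \eqref{rec} gives
\[
\|\sech(\nu y)r\|_{L^2_IH^{-3}}\les\sqrt\eps.
\]
Interpolating with $\|r\|_{H^1}\les\sqrt\eps$, we conclude that $\int_I\|r\|_\loc^2dt\les\eps^{1/4}(\eps|I|)^{3/4}\le\eps^{5/8}$.
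\end{proof}

We now pass to the slow time $s=\sqrt\eps\,t$.

\begin{lemma}\label{L:ode}
For $0\le s_0\le s<\sqrt\eps\,t^*$, we have
\[
\frac{dz}{ds}=w+e_1,\qquad m\frac{dw}{ds}=-V'(z)+e_2,\qquad
\int_{s_0}^s(|e_1|+|e_2|)\,ds'\les\eps^{1/16}(1+s-s_0).
\]
In particular, $E$ varies by $O(\eps^{1/16}(1+s-s_0))$ on $[s_0,s]$.
\end{lemma}

\begin{proof}
By \eqref{modeq}, $|e_1|\les\eps^{-1/2}\|r\|_\loc+\sqrt\eps$ and $|e_2|\les\eps^{-1}\|r\|_\loc^2+\sqrt\eps$. By Lemma \ref{L:loc}, their integrals over a unit interval of slow time are $O(\eps^{1/16})$ and $O(\eps^{1/8})$, respectively. Finally, $dE/ds=we_2+V'(z)e_1$.
\end{proof}

\section{The radiation law}\label{S:3}

Theorem \ref{T:main} rests on two propositions. The first one is proved in Section \ref{S:4}, using only the results of Section \ref{S:2}.

\begin{proposition}\label{P:top}
We have $t^*=\infty$ and $\sup_{t\ge0}E(t)\le V_*+o(1)$.
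\end{proposition}

The second one concerns the energy left behind by the pair:
\[
\Lambda(t)=\int\chi(x-X(t))\,h(t,x)\,dx,\qquad X=\min(x_1,x_2)-\ell.
\]

\begin{proposition}\label{P:rad}
\textup{(i)} For $0\le t\le t'$, we have
\begin{gather}
\Lambda(t')\ge\Lambda(t)-C\eps^3,\label{mono}\\
-o(\eps)\le\Lambda(t)\le\eps(E(t)-E_0)+o(\eps).\label{budget}
\end{gather}
\textup{(ii)} Fix $Z>0$. At the times $t\ge\lambda$ for which $|z(t)|\le Z$, we have
\begin{gather}
\dot z=\sqrt\eps\,w+O(\eps),\qquad\Lambda=\eps(E-E_0)+o(\eps),\label{equal}\\
\dot\Lambda=\gamma\eps^2V'(z)^2+O(\eps^{9/4})\quad\text{a.e.}\label{law}
\end{gather}
\end{proposition}

We first show how these propositions imply the main result.

\begin{proof}[Proof of Theorem \ref{T:main}]
Global existence and the uniform bound follow from Proposition \ref{P:top} and Lemma \ref{L:en}. Part (i) follows from Lemma \ref{L:ode} and Gronwall's inequality.

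\smallskip\noindent\emph{Step 1: a single overtaking.}
By \eqref{budget}, $E\ge E_0-o(1)$ at all times. Let $Z_0=|z_0|/2$. Since $V(Z_0)<E_0$, we have $|w|\sim1$ whenever $|z|\le Z_0$. This does not happen for $t\le\lambda$, because $|\dot z|\les\sqrt\eps$. By \eqref{equal}, each visit of $z$ to $[-Z_0,Z_0]$ is thus a monotone crossing with $|\dot z|\sim\sqrt\eps$. It contains exactly one zero of $z$, and this zero is simple. By \eqref{law},
\begin{equation}\label{cost}
\Lambda\text{ increases by at least }\sigma\eps^{3/2}\text{ during each crossing},
\end{equation}
where $\sigma>0$ is a constant.

\smallskip\noindent\emph{Step 2: the oscillatory stage.}
Fix $E_1\in(E_0,V_*)$, and let $\hat t\le\infty$ be the first time at which $E=E_1$. For $t\le\hat t$, we have $V(z)\le E_1$, and hence $|z|\le z_{E_1}$ by continuity. So $(z,w)$ stays in a compact annulus filled by periodic orbits of \eqref{pend}.

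Let $t_1<t_2<\cdots$ be the zeros of $z$. By part (i), Step 1 and \eqref{law}, we have $\sqrt\eps\,t_1\les1$ and, uniformly for $t_i\le\hat t$,
\begin{align*}
\sqrt\eps\,(t_{i+1}-t_i)&=T(E(t_i))+o(1),\\
\Lambda(t_{i+1})-\Lambda(t_i)&=\eps^{3/2}\big(\gamma J(E(t_i))+o(1)\big).
\end{align*}
Put $\mathcal E_i=E_0+\Lambda(t_i)/\eps$. By \eqref{equal}, $\mathcal E_i=E(t_i)+o(1)$, and in particular $\mathcal E_1=E_0+o(1)$. The functions $T$ and $J$ are continuous and positive near $[E_0,E_1]$. Therefore,
\[
\sqrt\eps=\frac{\mathcal E_{i+1}-\mathcal E_i}{\gamma J(\mathcal E_i)}(1+o(1)),\qquad
\eps(t_{i+1}-t_i)=\frac{T(\mathcal E_i)(\mathcal E_{i+1}-\mathcal E_i)}{\gamma J(\mathcal E_i)}(1+o(1)).
\]
The first relation shows that $\hat t<\infty$. Summing both relations over $i$ gives Riemann sums for $n$ and $\tau$. Since $E$ varies by $o(1)$ between consecutive zeros, we obtain
\begin{equation}\label{stage}
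\sqrt\eps\,N(t)=n(E(t))+o(1),\qquad\eps t=\tau(E(t))+o(1),\qquad0\le t\le\hat t.
\end{equation}
This proves (ii) and (iii) on $[0,\hat t]$.

\smallskip\noindent\emph{Step 3: later times.}
By \eqref{equal}, $\Lambda(\hat t)=\eps(E_1-E_0+o(1))$. Hence \eqref{mono}, \eqref{budget} and Proposition \ref{P:top} give, for $t\ge\hat t$,
\begin{equation}\label{late}
E_1-o(1)\le E(t)\le V_*+o(1),\qquad\Lambda(t)-\Lambda(\hat t)\le\eps(V_*-E_1+o(1)).
\end{equation}
Between two crossings, $\Lambda$ decreases by at most $C\eps^3$. Thus \eqref{cost} yields
\[
\sqrt\eps\,\big(N(t)-N(\hat t)\big)\le2\sigma^{-1}(V_*-E_1)+o(1),\qquad t\ge\hat t.
\]
By \eqref{stage}, we also have $E_1-o(1)\le\overline E(\eps t)\le V_*$ for $t\ge\hat t$. Since $\sigma$ does not depend on $E_1$, parts (ii) and (iii) follow on letting $\eps\to0$ and then $E_1\uparrow V_*$.

\smallskip\noindent\emph{Step 4: separation.}
Given $0<Z<z_*$, choose $E_1>V(Z)$. Suppose that $|z(t)|\le Z$ at some large time $t$. By \eqref{late}, the orbit of \eqref{pend} through $(z,w)(t)$ crosses $z=0$ transversally within a bounded slow time, forward or backward. By Lemma \ref{L:ode}, $z$ then has a zero within $O(\eps^{-1/2})$ of $t$. There are only finitely many zeros, so (iv) follows.
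\end{proof}

The rest of this section is devoted to Proposition \ref{P:rad}.

\subsection{Preparations}

\begin{proof}[Proof of Proposition \ref{P:rad}\textup{(i)}]
We apply Lemma \ref{L:flux} on $[t,t']$ to the receding point $\widetilde X(t'')=X(t)-\theta(t''-t)$. Its distance to the solitons is at least $\ell+\frac\theta2(t''-t)$, and $e^{-\nu\ell}=\eps^3$. Hence
\[
\int\chi(x-\widetilde X(t'))\,h(t',x)\,dx\ge\Lambda(t)-C\eps^3.
\]
We have $\chi(x-\widetilde X(t'))\le\chi(x-X(t'))$. Moreover, $h\ge0$ outside $\Omega(t')$, and both weights are $O(\eps^3)$ on $\Omega(t')$. This proves \eqref{mono}.

From now on, $\chi$ and $\omega$ are evaluated at $x-X(t)$. Let
\[
h_2=\tfrac12\textstyle\sum_j\big(\beta_j(\dx\tilde r_j)^2+\kappa_j\tilde r_j^2\big)\ge0.
\]
Since $\int\chi(|\bQ|^2+|\bQ_x|^2)dx\les\eps^3$, we have $\Lambda=\int\chi h_2\,dx+O(\eps^{3/2})$. This gives the lower bound in \eqref{budget}. Together with \eqref{energy}, it also gives
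\begin{equation}\label{split}
\eps(E-E_0)=\Lambda+\int(1-\chi)h_2\,dx+O(\|r\|_\loc^2)+o(\eps).
\end{equation}
Given $t$, Lemma \ref{L:loc} provides $t'\in[t,t+\eps^{-1/2}]$ with $\|r(t')\|_\loc^2\les\eps^{9/8}$. By Lemma \ref{L:ode}, $E(t')=E(t)+o(1)$. The upper bound in \eqref{budget} now follows from \eqref{mono} and from \eqref{split} at time $t'$.
\end{proof}

A late overtaking may occur after an arbitrarily long excursion. To restart the weighted estimates at such a time, we need the following rough bound.

\begin{lemma}\label{L:rough}
If $|z(t)|\le Z$, then $\|r(t)\|_{L^2_a}\les_Z1$.
\end{lemma}

\begin{proof}
Let $X_+=\max(x_1,x_2)$ and $\varphi=e^{2a(x-X_+)}$. By \eqref{laws},
\[
\frac d{dt}\int\varphi p\,dx=-2a\int\varphi\big(\tfrac32Bu_x\cdot u_x+u\cdot\nabla W-W-2a^2Bu\cdot u+\dot X_+p\big)dx.
\]
We have $\varphi\les1$ on $\Omega$, and $a$ and $\dot X_+$ are small. By \eqref{pos}, the right-hand side is thus at most $C-C^{-1}\int\varphi p\,dx$. The assumption on $u^0$ gives $\int\varphi p\,dx\les1$ at $t=0$, and hence for all $t\ge0$.
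\end{proof}

In the next two subsections, we fix $t\ge\lambda$ with $|z(t)|\le Z$ and put $t_0=t-\lambda$. Then $|z|\le Z+1$ on $[t_0,t]$. Constants may depend on $Z$.

\subsection{First step: the size of the remainder}

\begin{lemma}\label{L:size}
For every integer $k\ge0$, we have $\|r\|_{H^k_a}\les_k\eps$ on $[t-\lambda/2,t]$.
\end{lemma}

\begin{proof}
We begin with the smoothing estimate
\begin{equation}\label{smooth}
\|r(t')\|_{H^k_a}\les_k\eps+\sup_{[t'-1,t']}\|r\|_{L^2_a},\qquad t_0+1\le t'\le t.
\end{equation}
In the original frame,
\[
\dt\tilde r=-B\dx^3\tilde r+\dx\big(\nabla W(\bQ+\tilde r)-\nabla W(\bQ)\big)+f,
\]
where $f_j=\eps\dx K_j'(\bQ)+\big((\dot x_j-c_j)Q_j'-\dot c_j\partial_cQ_j\big)(\cdot-x_j)$. Let $\phi=e^{a(x-x_1(t))}\tilde r$, with $t$ fixed. On $[t_0,t]$, we have $\|\phi\|_{H^k}\sim\|r\|_{H^k_a}$. Conjugating by the weight turns $-B\dx^3$ into $-B(\dx-a)^3$, whose symmetric part is $3aB\dx^2+a^3B$. Using \eqref{moser} and \eqref{modeq} for the other terms, we get
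\[
\frac d{dt'}\|\phi\|_{H^k}^2+C_k^{-1}\|\phi\|_{H^{k+1}}^2\le C_k\big(\|\phi\|_{H^k}^2+\eps^2\big).
\]
We multiply by the $k$th power of the time elapsed since the start of a unit interval, and integrate. Induction on $k$ then gives \eqref{smooth}.

Next, \eqref{req} implies
\begin{equation}\label{proj}
\dt\Pi_jr_j=A_j\Pi_jr_j+\eps\Pi_j\dy F_j(z)+\Pi_jg_j.
\end{equation}
We use Duhamel's formula from time $t_0+1$, together with \eqref{PW}, \eqref{rec}, \eqref{gw} and Lemma \ref{L:rough}. This gives
\[
\|r(t')\|_{L^2_a}\les e^{-\mu(t'-t_0)}+\eps+\sqrt\eps\int_{t_0+1}^{t'}e^{-\mu(t'-t'')}\|r(t'')\|_{H^3_a}\,dt''.
\]
Let $M$ be the supremum over $t'\in[t_0,t]$ of $\|r(t')\|_{L^2_a}/(e^{-\mu(t'-t_0)/2}+\eps)$. The last inequality, \eqref{smooth} and Lemma \ref{L:rough} show that $M\les1+\sqrt\eps M$. So $M\les1$. Since $e^{-\mu\lambda/8}\le\eps$, another application of \eqref{smooth} completes the proof.
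\end{proof}

\subsection{Second step: the outgoing flux}

The source $\eps\dy F_j(z)$ in \eqref{proj} varies slowly. We exploit this by integrating by parts in time, which we write as a change of unknown.

\begin{lemma}\label{L:stat}
We have $\|\dt r(t)\|_{L^2_a}\les\eps^{3/2}$.
\end{lemma}

\begin{proof}
Set $\zeta_j=A_j\Pi_jr_j+\eps\Pi_j\dy F_j(z)$, which lies in the range of $\Pi_j$. By \eqref{proj},
\[
\Pi_j\dt r_j=\zeta_j+\Pi_jg_j,\qquad
\dt\zeta_j=A_j\zeta_j+A_j\Pi_jg_j+\eps\dot z\,\Pi_j\dy\partial_zF_j(z).
\]
On $[t-\lambda/2,t]$, Lemma \ref{L:size} and \eqref{gw} give $\|\zeta_j\|_{L^2_a}\les\eps$ and $\|g_j\|_{H^3_a}\les\eps^{3/2}$. Since $|\dot z|\les\sqrt\eps$, the estimate \eqref{PW} yields
\[
\|\zeta_j(t)\|_{L^2_a}\les\eps e^{-\mu\lambda/2}+\eps^{3/2}\les\eps^{3/2}.
\]
Differentiating the orthogonality conditions in \eqref{dec}, we see that $\ip{\dt r_j}{Q_j}$ and $\ip{\dt r_j}{Q_j'}$ are $O(\eps^2)$. The claim now follows from \eqref{rec}.
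\end{proof}

\begin{proof}[Proof of Proposition \ref{P:rad}\textup{(ii)}]
Both $1-\chi$ and $\omega$ are $O(e^{2a(x-X)})$. Since $e^{a\ell}\le\eps^{-1/8}$, it follows that
\begin{equation}\label{conv}
\int(1-\chi+\omega)\,|f(x-x_j)|^2dx\les\eps^{-1/4}\|f\|_{L^2_a}^2.
\end{equation}
By Lemma \ref{L:size}, we thus have $\int(1-\chi)h_2\,dx\les\eps^{7/4}$ and $\|r\|_\loc\les\eps$. Now \eqref{equal} follows from \eqref{modeq} and \eqref{split}.

To prove \eqref{law}, we evaluate \eqref{flux}. In the variable $y=x-x_j$,
\[
\dx\psi_j=\dt u_j=\dot c_j\partial_cQ_j-\dot x_jQ_j'+R_j,\qquad R_j=\dt r_j-\dot x_j\dy r_j.
\]
By Lemmas \ref{L:size} and \ref{L:stat}, $\|R_j\|_{L^2_a}\les\eps^{3/2}$. Integration from $+\infty$ is bounded on $L^2_a$, so
\[
\psi_j=-\dot c_jI_j'(c_j)+\dot c_j\int_{-\infty}^y\partial_cQ_j\,dy'-\dot x_jQ_j+O_{L^2_a}(\eps^{3/2}).
\]
Let $\|\cdot\|_\omega$ be the norm of $L^2(\omega\,dx)$. The point $X$ lies at least $\ell$ behind $x_j$. Hence $Q_j$, $Q_j'$, $\partial_cQ_j$ and $\int_{-\infty}^y\partial_cQ_j$ all have norm $O(\eps^{3/2})$ in this space. Using \eqref{conv}, \eqref{modeq} and Lemma \ref{L:size}, we obtain
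\[
\Big\|\psi_j+(-1)^j\frac{I_j'(0)}{m_j}\eps V'(z)\Big\|_\omega+\|\dx\psi_j\|_\omega\les\eps^{11/8},
\qquad\|u\|_\omega+\|u_x\|_\omega\les\eps^{7/8}.
\]
Since $|\dot X|\les\sqrt\eps$, the last two terms in \eqref{flux} contribute $O(\eps^{9/4})$. By \eqref{const} and $\int\omega=1$, the first term equals $\gamma\eps^2V'(z)^2+O(\eps^{19/8})$. This proves \eqref{law}.
\end{proof}

\section{On the separated regime}\label{S:4}

It remains to control the solitons when they are far apart. The errors in Lemma \ref{L:ode} are not integrable over infinite time. We therefore use the flux through a point between the solitons, in the spirit of Martel-Merle-Tsai \cite{MMT}.

\begin{lemma}\label{L:pin}
Let $I\subset[0,t^*)$ be an interval on which $|z|\ge\lambda$, and suppose that $\int_Ie^{-\nu|z|/2}dt\le\eps$. Then $c_1$ and $c_2$ vary by $O(\eps)$ on $I$.
\end{lemma}

\begin{proof}
The sign of $z$ is constant on $I$. Say that $x_1<x_2$, the other case being the same. Take $X=(x_1+x_2)/2$ in Lemma \ref{L:flux}, so that $d=|z|/2$. Up to errors $O(e^{-\nu\lambda/4})=O(\eps)$, the weight $\chi$ acts as $1$ on the first soliton and as $0$ on the second. Expanding as in Lemma \ref{L:en}, we find
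\[
\int\chi h\,dx=H_0(q_1,0)+O(\eps),\qquad\int\chi p\,dx=P_1(0)+m_1c_1+O(\eps).
\]
The first identity and Lemma \ref{L:flux} give $\int_I\mathcal D\,dt\les\eps$. By the same lemma, $\int\chi p\,dx$ then varies by $O(\eps)$, and so does $c_1$. The claim for $c_2$ follows from \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:top}]
Fix $0<\eta<\frac12$, and suppose that $E(t_0)=V_*+\eta$ for some $t_0<t^*$. Let $I=[t_0,t_1)$ be the maximal subinterval of $[t_0,t^*)$ on which $|E-V_*-\eta|<\eta/2$.

Since $V\le V_*$, we have $|w|\ge w_*:=\sqrt{\eta/m}$ on $I$. In particular, $w$ has constant sign there. By Lemma \ref{L:ode}, any two slow times $s\le s'$ in this interval satisfy
\begin{equation}\label{drift}
|z(s')-z(s)|\ge\tfrac12w_*(s'-s)-1.
\end{equation}
Hence the set $\{t\in I:|z|\le\lambda\}$ is contained in an interval of slow length $O_\eta(\lambda)$. On that interval, $E$ varies by $O_\eta(\eps^{1/16}\lambda)=o(1)$.

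The rest of $I$ consists of at most two intervals on which $|z|\ge\lambda$. By \eqref{drift}, $z$ spends a slow time $O_\eta(1)$ in each unit interval of $\R$. So, on each of these two intervals,
\[
\int e^{-\nu|z|/2}dt\les_\eta\eps^{-1/2}e^{-\nu\lambda/2}\ll\eps.
\]
By Lemma \ref{L:pin}, $w$ varies there by $O(\sqrt\eps)$, while $V(z)=o(1)$. Altogether, $E=V_*+\eta+o(1)$ on $I$, and therefore $t_1=t^*$.

As $E(0)<V_*$, we have shown that $E\le V_*+\eta+o(1)$ on $[0,t^*)$. Lemma \ref{L:en} now gives $t^*=\infty$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:bar}]
By Theorem \ref{T:main}(ii), $E=V_*+o(1)$ for $t\ge\tau_*/\eps$. At such times, $|w|\gtrsim_\delta1$ in the region $|z|\ge z_*+\delta/2$. So $w$ keeps its sign during each visit to this region.

Suppose that the first alternative fails. By Theorem \ref{T:main}(iv), we then have $\limsup_{t\to\infty}|z|>z_*+\delta$. By Lemma \ref{L:ode}, a visit with $zw<0$ ends in finite time, and $|z|$ cannot increase by more than $o(1)$ during it. Hence there is a time $t\ge\tau_*/\eps$ at which $|z|>z_*+\delta$ and $zw>0$. From this time on, Lemma \ref{L:ode} shows that $z$ stays in the region and that $|z|\to\infty$. Consequently, $V(z)\to0$ and $|w|=\sqrt{2V_*/m}+o(1)$ for large $t$. Integrating $dz/ds=w+e_1$ gives the second alternative.
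\end{proof}

\end{document}
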